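\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,amsfonts,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\vep}{\varepsilon}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Ml}{M_{\log}}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\step}[1]{\medskip\noindent\underline{\textbf{Step #1.}}\ }

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\keywords{Marchaud fractional derivative, fractional Laplacian, weighted Sobolev space, logarithmic means, maximal operator}
\subjclass[2020]{Primary: 26A33, 42B25, 46E35. Secondary: 35R11}

\begin{document}

\title[Fractional derivatives, fractional Laplacians, and logarithmic weights]
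{Fractional derivatives, fractional Laplacians,\\ and weights beyond the Sawyer and Muckenhoupt classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stinga and Vaughan proved that Marchaud derivatives and fractional Laplacians converge in $L^p(w)$, as the order tends to $0$ or $1$, when $w$ is a Sawyer or a Muckenhoupt weight, respectively. We establish these limits for a strictly larger class $\A_p$ and show that it is optimal: for $1<p<\infty$, the limits hold in $L^p(w)$ and, for the transposed operator, in its dual if and only if $w\in\A_p$. The main tool is a Muckenhoupt-type maximal theorem for logarithmic means. For $p=1$ we determine exactly which Sobolev functions satisfy the norm limit at order $0$.
\end{abstract}

\maketitle

\section{Introduction and main results}

In 1927, A.~Marchaud \cite{Marchaud} defined the derivative of order $0<s<1$ of a function on the line by weighing all of its past increments:
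$$(D_{\mathrm{left}})^su(t)=\frac{s}{\Gamma(1-s)}\int_0^\infty\frac{u(t)-u(t-\tau)}{\tau^{1+s}}\,d\tau.$$
The isotropic counterpart of this operator is the fractional Laplacian $(-\Delta)^s$. On test functions, each family joins the identity, at $s=0$, to a differential operator, at $s=1$.

Stinga and Vaughan \cite[Theorems~1.1 and~1.2]{SV} extended these limits to weighted Sobolev spaces. Their weights are those of Sawyer's class $A_p^-(\R)$ for the Marchaud derivative and those of Muckenhoupt's class $A_p(\R^n)$ for the fractional Laplacian. These classes come from the one-sided and the usual Hardy--Littlewood maximal functions $M^-$ and $M$, see \cite{Sawyer,Muckenhoupt}. One is left with the question:
\begin{center}
\textit{Which weights do the limits really require?}
\end{center}

We treat the two operators together. Our two cases are
\begin{enumerate}
\item[(D)] $n=1$, $\Sigma=(0,\infty)$, $\kappa=1$, $\LL=D_{\mathrm{left}}=d/dt$ and $c_s=s/\Gamma(1-s)$;
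\item[(L)] $n\geq1$, $\Sigma=\R^n$, $\kappa=2$, $\LL=-\Delta$ and $c_s=4^s\Gamma(n/2+s)/(\pi^{n/2}|\Gamma(-s)|)$.
\end{enumerate}
In both of them, for test functions $u$,
\begin{equation}\label{eq:pv}
\LL^su(x)=\lim_{\delta\to0^+}c_s\int_{\{y\in\Sigma:\,|y|>\delta\}}\frac{u(x)-u(x-y)}{|y|^{n+\kappa s}}\,dy.
\end{equation}
A check denotes reflection, that is, replacing $\Sigma$ by $-\Sigma$. Thus $\check k(y)=k(-y)$, and the transpose $\check\LL$ is $D_{\mathrm{right}}=-d/dt$ or $-\Delta$.

Let $1\leq p<\infty$. By a \emph{weight} we mean a positive function $w$ such that $w$ and $\sigma=w^{1-p'}$ are locally integrable. If $p=1$, we ask instead that $w$ be locally integrable and $1/w$ locally bounded, and we read $\sigma(E)^{1/p'}$ as $\esssup_E1/w$. Our Sobolev space is
$$W^p(w)=\big\{u\in L^p(w):\LL u\in L^p(w)\big\},\qquad\|u\|_{W^p(w)}=\|u\|_{L^p(w)}+\|\LL u\|_{L^p(w)}.$$
In case (D) this is $W^{1,p}(\R,w)$. In case (L) it contains $W^{2,p}(\R^n,w)$. The two coincide if $p>1$ and $w\in A_p(\R^n)$, by the weighted Calder\'on--Zygmund estimates, as in \cite{SV}.

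The relevant averages turn out to be the \emph{logarithmic means}, with kernels
$$k_\vep(y)=\frac{\vep}{|y|^n}\min\Big\{|y|,\frac1{|y|}\Big\}^{\vep}\chi_\Sigma(y),\qquad0<\vep\leq\tfrac12.$$
The mass of $k_\vep$ is spread over about $1/\vep$ dyadic scales. For $1<p<\infty$, we write $w\in\A_p$ if there is $C>0$ such that, for all $\vep$ and all cubes $Q$,
\begin{equation}\label{eq:testing}
\int_{\R^n}\big(k_\vep*(\sigma\chi_Q)\big)^pw\,dx\leq C\sigma(Q)\quad\hbox{and}\quad
\int_{\R^n}\big(\check k_\vep*(w\chi_Q)\big)^{p'}\sigma\,dx\leq Cw(Q).
\end{equation}
We write $w\in\A_1$ if $w^*:=\sup_\vep\check k_\vep*w\leq Cw$ a.e.

The class $\A_p$ strictly contains $A_p^-(\R)$ in case (D) and $A_p(\R^n)$ in case (L). For instance, $(1+|x|)^\gamma\in\A_p$ exactly in the \emph{closed} range $-n\leq\gamma\leq n(p-1)$. Also, $\A_p$ contains weights $w$ such that no power $w^{1+\delta}$, $\delta>0$, is locally integrable. See Section \ref{sec:examples}.

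\begin{thm}[$W^p(w)$ and limits of fractional powers]\label{thm:main}
Let $w\in\A_p$, $1\leq p<\infty$, and $u\in L^p(w)$. Then the distribution $\LL^su$ is defined for all $0<s<1$, and
\begin{equation}\label{eq:limits}
\lim_{s\to1^-}\LL^su=\LL u,\qquad\lim_{s\to0^+}\LL^su=u
\end{equation}
in the sense of distributions.
\begin{enumerate}[$(a)$]
\item If $u\in W^p(w)$, then \eqref{eq:pv} holds a.e.~and in $L^p(w)$, and
\begin{equation}\label{eq:uniform}
\sup_{0<s<1}\|\LL^su\|_{L^p(w)}\leq C\|u\|_{W^p(w)}.
\end{equation}
Both limits in \eqref{eq:limits} hold a.e., and the first one holds in $L^p(w)$. If $p>1$, so does the second one, and
\begin{equation}\label{eq:maximal}
\Big\|\sup_{0<s<1}|\LL^su|\Big\|_{L^p(w)}\leq C\|u\|_{W^p(w)}.
\end{equation}
\item Let $p=1$ and $u\in W^1(w)$. Then $\LL^su\to u$ in $L^1(w)$ as $s\to0^+$ if and only if either $\essinf w=0$, or $\essinf w>0$ and $\int u\,dx=0$.
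\item Conversely, if $\LL^su$ converges in $L^p(w)$ as $s\to1^-$, then $u\in W^p(w)$. If $p>1$, it suffices that
\begin{equation}\label{eq:liminf}
\liminf_{s\to1^-}\|\LL^su\|_{L^p(w)}<\infty.
\end{equation}
If $p=1$, then \eqref{eq:liminf} holds if and only if $\LL u$ is a Radon measure with $\int w^*\,d|\LL u|<\infty$.
\end{enumerate}
\end{thm}

Our second result says that $\A_p$ is the right class. Call the triple $(\LL,p,w)$ \emph{admissible} if, for every $u\in W^p(w)$, the distribution $\LL^su$ is defined and belongs to $L^p(w)$ for all $0<s<1$, and its norm stays bounded as $s\to0^+$ and as $s\to1^-$. This is weaker than each of \eqref{eq:uniform}, \eqref{eq:maximal} and the validity of \eqref{eq:limits} in norm. We also consider the Sawyer or Muckenhoupt condition at the single scale $\delta=1$:
\begin{equation}\label{eq:onescale}
\begin{aligned}
&\sup_{a\in\R}w((a,a+\delta))^{1/p}\sigma((a-\delta,a))^{1/p'}<\infty&&\hbox{in case (D)},\\
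&\sup_{x\in\R^n}w(B(x,\delta))^{1/p}\sigma(B(x,\delta))^{1/p'}<\infty&&\hbox{in case (L)}.
\end{aligned}
\end{equation}

\begin{thm}[Necessity of the $\A_p$ condition]\label{thm:necessity}
For any weight $w$ and $1<p<\infty$, the following are equivalent.
\begin{enumerate}[$(a)$]
\item $w\in\A_p$.
\item $(\LL,p,w)$ and the dual triple $(\check\LL,p',\sigma)$ are admissible.
\item $(\LL,p,w)$ is admissible and \eqref{eq:onescale} holds with $\delta=1$.
\end{enumerate}
For $p=1$, $(a)$ and $(c)$ are equivalent.
\end{thm}

Admissibility of $(\LL,p,w)$ alone does not imply $(a)$, see Remark \ref{rem:wells}. We do not describe the admissible weights that violate \eqref{eq:onescale}. By Theorem \ref{thm:necessity}, the limits fail in the dual space for all of them when $p>1$.

Theorem \ref{thm:main} improves on \cite{SV} even for the classical weights. Part $(b)$ replaces the hypothesis that certain maximal functions be in $L^1(w)$ by a necessary and sufficient condition. Part $(c)$ asks only for boundedness along a sequence when $p>1$. In case (L) with $p=1$, the direct and converse statements now concern the same space.

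Mazzitelli, Stinga and Torrea \cite{MST} carried the one-sided theorem of \cite{SV} over to the operators $u'+a(x)u$, again by means of Sawyer weights. The related formulas of Bourgain--Brezis--Mironescu \cite{BBM}, D\'avila \cite{Davila} and Maz'ya--Shaposhnikova \cite{MS} concern Gagliardo seminorms rather than operators. For weighted versions, see \cite{HLYY,HMPV,Kijaczko}. In particular, Hu, Li, Yang and Yuan \cite{HLYY} characterize $A_p$ by a Gagliardo--Sobolev inequality that is imposed at every radius. Necessary and sufficient conditions on the kernel, without weights, are given in \cite{DDGP}. The failure of the limit as $s\to0^+$ in unweighted $L^1$ appears in Buseghin--Garofalo--Tralli \cite{BGT}. We know of no earlier necessary and sufficient condition on the weight for \eqref{eq:limits}.

The main new ingredient concerns the maximal operator
$$\Ml f=\sup_{0<\vep\leq1/2}k_\vep*|f|.$$
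We show that, for $1<p<\infty$,
\begin{equation}\label{eq:muck}
\sup_\vep\|k_\vep*\cdot\,\|_{L^p(w)\to L^p(w)}<\infty\quad\Longleftrightarrow\quad\|\Ml\|_{L^p(w)\to L^p(w)}<\infty,
\end{equation}
see Theorem \ref{thm:weights}. For ordinary averages this is Muckenhoupt's theorem. Here there is no reverse H\"older inequality, and $\A_p$ does not imply $\A_q$ for any $q<p$. Our proof groups the scales into blocks of geometrically growing length and uses each block to regularize the weight for the coarser ones. At one point it borrows Lerner's idea \cite{Lerner} of composing two weighted maximal functions.

Section \ref{sec:kernels} represents $\LL^s$ by means of positive kernels. Section \ref{sec:weights} studies $\A_p$ and proves \eqref{eq:muck}. Theorems \ref{thm:main} and \ref{thm:necessity} are proved in Sections \ref{sec:proofmain} and \ref{sec:proofnec}.

From now on, $\|\cdot\|$ is the norm of $L^p(w)$, $B_r=B(0,r)$ and $J_r=\chi_{\Sigma\cap B_r}$. A kernel \emph{acts boundedly} if convolution with it is bounded on $L^p(w)$. We let $\theta=1$ in case (D) and $\theta=|\mathbb S^{n-1}|$ in case (L). Constants $c,C>0$ do not depend on $s$, $\vep$ or the functions involved, unless indicated. On $\Sigma$, the kernel $k_\vep$ is a nonincreasing function of $|y|$, and
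\begin{equation}\label{eq:kprops}
\int k_\vep\,dy=2\theta,\qquad k_\vep(y)\leq2^{n+1}k_\vep(2y),\qquad k_\vep\leq2k_{\vep'}\quad\hbox{if }\vep/2\leq\vep'\leq\vep.
\end{equation}

\section{Fractional operators and their kernels}\label{sec:kernels}

\subsection{Distributional setting}

Put
$$h_s(y)=c_s|y|^{-n-\kappa s}\chi_{\Sigma\setminus B_1}(y),\qquad a_s=\int h_s\,dy=\frac{c_s\theta}{\kappa s}.$$
We say that $\LL^su$ \emph{is defined} if $u\in L^1_{\mathrm{loc}}$ and $h_s*|u|$ is locally bounded. It is then the distribution $\varphi\mapsto\int u\,\check\LL^s\varphi\,dx$, $\varphi\in C_c^\infty$. This agrees with the definitions used in \cite{SV}.

For $r>0$, let $G_r=\chi_{(0,r)}$ and let $\mu_r$ be the unit mass at $r$ in case (D). In case (L), let
$$G_r(y)=\chi_{B_r}(y)\,\frac1\theta\int_{|y|}^r\rho^{1-n}\,d\rho$$
be the Green function of $B_r$, and let $\mu_r$ be the normalized surface measure of $\partial B_r$. In both cases $\LL G_r=\delta_0-\mu_r$. Define
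$$g_{s,\delta}=c_s\theta\int_\delta^1G_r\,\frac{dr}{r^{1+\kappa s}}\quad\hbox{for }0\leq\delta<1,\qquad g_s=g_{s,0}.$$
These kernels vanish outside $\Sigma\cap B_1$, where they are nonincreasing functions of $|y|$, and $0\leq g_{s,\delta}\uparrow g_s$ as $\delta\to0^+$.

\begin{lem}\label{lem:kernels}
\begin{enumerate}[$(1)$]
\item If $s\geq3/4$ and $\vep=\kappa(1-s)$, then $g_s\leq Ck_\vep$ everywhere and $g_s\geq ck_\vep$ in $B_{1/4}$. If $s\leq3/4$, then $g_s\leq Csg_{3/4}$.
\item $h_s\leq Cs$ and $h_s\leq C(1-s)k_{\min\{\kappa s,1/2\}}$. If $\kappa s\leq1/2$, then $h_s\geq ck_{\kappa s}$ outside $B_1$.
\item $a_s\leq C(1-s)$, $a_s\to1$ as $s\to0^+$, and $\int g_s\,dy\to1$ as $s\to1^-$.
\end{enumerate}
\end{lem}

\begin{proof}
Note that $c_s$ is comparable to $s(1-s)$. This gives $(2)$ and the last claim of $(1)$. For $y\in\Sigma\cap B_1$, in cases (D) and (L) respectively,
$$g_s(y)=\frac{c_s}{s}(y^{-s}-1)\qquad\hbox{and}\qquad g_s(y)=\frac{c_s}{2s}\int_{|y|}^1\rho^{1-n}(\rho^{-2s}-1)\,d\rho.$$
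The rest of $(1)$ follows. In case (L), use $n+2s-2\geq1/2$ for the upper bound, and integrate only up to $2|y|$ for the lower one. Finally, in case (D) we have $a_s=1/\Gamma(1-s)$ and $\int g_s=sa_s/(1-s)$. In case (L), since $\int G_r=r^2/(2n)$,
$$a_s=\frac{4^s\Gamma(n/2+s)}{\Gamma(n/2)\Gamma(1-s)},\qquad\int g_s\,dy=\frac{sa_s}{2n(1-s)}.$$
These formulas give $(3)$.
\end{proof}

\begin{lem}\label{lem:rep}
If $\LL^su$ is defined, then, as distributions,
\begin{equation}\label{eq:rep}
\LL^su=g_s*\LL u+a_su-h_s*u.
\end{equation}
If also $\LL u\in L^1_{\mathrm{loc}}$, then for $0<\delta<1$ the truncated expression in \eqref{eq:pv} equals $g_{s,\delta}*\LL u+a_su-h_s*u$, and \eqref{eq:pv} holds a.e.
\end{lem}

\begin{proof}
Let $\LL u\in L^1_{\mathrm{loc}}$. Since $u-\mu_r*u=G_r*\LL u$, polar coordinates show that the region $\delta<|y|<1$ contributes $g_{s,\delta}*\LL u$ to \eqref{eq:pv}. The region $|y|\geq1$ contributes $a_su-h_s*u$. By dominated convergence, $g_{s,\delta}*\LL u\to g_s*\LL u$ wherever $g_s*|\LL u|<\infty$. In particular, for $\varphi\in C_c^\infty$,
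$$\check\LL^s\varphi=\check\LL(\check g_s*\varphi)+a_s\varphi-\check h_s*\varphi,\qquad\check g_s*\varphi\in C_c^\infty.$$
Integrating this identity against $u$ gives \eqref{eq:rep} whenever $\LL^su$ is defined.
\end{proof}

\subsection{The one-scale condition}

\begin{lem}\label{lem:onescale}
If \eqref{eq:onescale} holds for some $\delta>0$, then $J_R$ acts boundedly for every $R>0$. If $J_2$ acts boundedly, then \eqref{eq:onescale} holds with $\delta=1$.
\end{lem}

\begin{proof}
In case (D) we use the weighted Hardy inequality \cite{MuckHardy}: the norm of $f\mapsto\int_b^tf$ on $L^p((b,b'),w)$ is at most
$$C_p\sup_{b<a<b'}w((a,b'))^{1/p}\sigma((b,a))^{1/p'}.$$
We apply it on intervals of length $\delta$. In case (L), H\"older's inequality gives $w(B)^{1/p}\int_B|f|\leq C\|f\chi_B\|$ for balls $B$ of radius $\delta$. Summing over a lattice of such intervals or balls, we see that $J_{\delta/2}$ acts boundedly. Any $J_R$ is dominated by a finite linear combination of convolution powers of $J_{\delta/2}$. For the converse, apply $J_2$ to functions supported in $(a-1,a)$ or in $B(x,1)$.
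\end{proof}

\section{Logarithmic means and the classes $\A_p$}\label{sec:weights}

By Fubini's theorem and \eqref{eq:kprops}, $w\in\A_1$ if and only if the kernels $k_\vep$ act boundedly on $L^1(w)$, uniformly in $\vep$. For the other exponents we have the following.

\begin{thm}\label{thm:weights}
For any weight $w$ and $1<p<\infty$, the following are equivalent.
\begin{enumerate}[$(1)$]
\item $w\in\A_p$.
\item The kernels $k_\vep$ act boundedly, uniformly in $\vep$.
\item $\Ml$ is bounded on $L^p(w)$.
\item $w=w_0w_1^{1-p}$ with $w_0\in\A_1$ and $w_1\in\check\A_1$.
\end{enumerate}
\end{thm}

Clearly $(3)$ implies $(2)$. Also, $(2)$ implies $(1)$, by taking $f=\sigma\chi_Q$ and by duality. The other implications are proved in the next three subsections.

We use the $3^n$ dyadic grids
$$\D=\big\{2^{-j}\big([0,1)^n+i+(-1)^jt\big):j\in\Z,\ i\in\Z^n\big\},\qquad t\in\{0,\tfrac13,\tfrac23\}^n.$$
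Any set of diameter less than $2^{-j}/3$ lies in a cube of side $2^{-j}$ of one of them. We write $\ell(Q)$ for the side of $Q$ and $\langle f\rangle^v_Q=v(Q)^{-1}\int_Qfv$. By Doob's inequality, the dyadic maximal operator built with these averages is bounded on $L^q(v)$ for $1<q<\infty$ and every positive $v\in L^1_{\mathrm{loc}}$.

\subsection{The testing condition}

For a fixed kernel, the implication $(1)\Rightarrow(2)$ is a two-weight theorem of the type due to Sawyer \cite{Sawyer2}; see \cite{Lorente} for one-sided kernels. We need constants independent of $\vep$, so we include a proof by the known method of parallel stopping cubes (see \cite{HHL} and the references there).

Fix a grid $\D$. A \emph{pair} $(P,R)$ consists of two distinct children of a cube $Q\in\D$ with $R-P\subset\Sigma$. Let $\lambda_{P,R}$ be the value of $k_\vep$ at the points of $\Sigma$ of modulus $\operatorname{diam}Q$, and put
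$$K_\D(x,y)=\sum_{(P,R)}\lambda_{P,R}\,\chi_P(y)\chi_R(x).$$
At most one term is nonzero, so $K_\D(x,y)\leq k_\vep(x-y)$. Any $x\neq y$ lie in a cube of side at most $C|x-y|$ of some grid. Hence $k_\vep(x-y)\leq C\sum_\D K_\D(x,y)$, by \eqref{eq:kprops}. By duality, it is enough to show that, for $f,\varphi\geq0$,
\begin{equation}\label{eq:form}
\sum_{(P,R)}\lambda_{P,R}\int_Pf\sigma\int_R\varphi w\leq C\|f\|_{L^p(\sigma)}\|\varphi\|_{L^{p'}(w)}.
\end{equation}
We may restrict the sum to cubes of side less than an arbitrarily large $2^M$.

Let $\mathcal F$ consist of the cubes of side $2^M$ and, recursively, of the maximal subcubes $F'$ of each $F\in\mathcal F$ with $\langle f\rangle^\sigma_{F'}>2\langle f\rangle^\sigma_F$. These subcubes carry at most half of $\sigma(F)$. Thus, by Doob's inequality,
$$\sum_{F\in\mathcal F}(\langle f\rangle_F^\sigma)^p\sigma(F)\leq C\|f\|^p_{L^p(\sigma)}.$$
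Define $\mathcal H$ in the same way from $\varphi$ and $w$. To a pair $(P,R)$ attach the smallest $F\in\mathcal F$ containing $P$ and the smallest $H\in\mathcal H$ containing $R$. The two conditions in \eqref{eq:testing} are symmetric, so we need only treat the pairs with $\ell(H)\leq\ell(F)$.

Let $\mathcal H_F$ be the set of cubes $H$ that occur together with $F$ in such a pair. Each $H$ belongs to at most $2^n$ of the sets $\mathcal H_F$. Indeed, if $R=H$, then $P$ is a sibling of $H$, and $P$ determines $F$. If $R\neq H$, then $P\subset H\subset F$, so $F$ is the smallest member of $\mathcal F$ containing $H$. Put $\varphi_F=\sup_{H\in\mathcal H_F}\langle\varphi\rangle^w_H\chi_H$. Then
$$\sum_F\|\varphi_F\|^{p'}_{L^{p'}(w)}\leq2^n\sum_{H\in\mathcal H}(\langle\varphi\rangle_H^w)^{p'}w(H)\leq C\|\varphi\|^{p'}_{L^{p'}(w)}.$$
Since $\int_Pf\sigma\leq2\langle f\rangle^\sigma_F\,\sigma(P)$ and $\int_R\varphi w\leq2\int_R\varphi_Fw$, our pairs contribute at most
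$$4\sum_F\langle f\rangle^\sigma_F\int\big(k_\vep*(\sigma\chi_F)\big)\varphi_Fw\,dx\leq C\sum_F\langle f\rangle^\sigma_F\,\sigma(F)^{1/p}\|\varphi_F\|_{L^{p'}(w)}.$$
H\"older's inequality gives \eqref{eq:form}.\qed

\subsection{The maximal estimate \eqref{eq:muck}}

We assume $(2)$ and prove $(3)$.

\step{1} Blocks of scales.

\smallskip

Fix an integer $N$ with $2^N\geq8\sqrt n$. For $m\in\Z$, let
$$r_m=2^{-N\operatorname{sgn}(m)(2^{|m|}-1)},\qquad b_m(y)=2^{-|m|}|y|^{-n}\chi_{\{y\in\Sigma:\,r_{m+1}<|y|\leq r_m\}}(y),$$
and $\tilde b_m=b_{m-1}+b_m+b_{m+1}$. Then $r_{m+1}\leq r_m/(8\sqrt n)$ and $c\leq\int b_m\leq C$. Moreover,
\begin{equation}\label{eq:harnack}
b_m(y)\leq C\tilde b_m(y')\qquad\hbox{if }|y-y'|\leq r_{m+1}/2.
\end{equation}
Where $b_m(y)\neq0$, we have $N(2^{|m|-1}-1)\leq\big|\log_2|y|\big|\leq N2^{|m|+1}$. Therefore
$$b_m\leq Ck_{2^{-|m|-1}}\qquad\hbox{and}\qquad k_\vep\leq C\sum_{m\in\Z}\vep2^{|m|}\,2^{-\vep2^{|m|-1}}\,b_m.$$
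By the first inequality, the $\tilde b_m$ act boundedly, uniformly in $m$. The sum of the coefficients in the second one is bounded uniformly in $\vep$. Hence $\Ml f\leq C\sup_mb_m*|f|$.

For a grid $\D$, let $\D_m$ be its cubes of side $r_m$. Let $X_m$ be the set of $x$ such that $\overline{B(x,r_{m-1})}$ lies in a single cube of $\D_{m-2}$. For each $m$, every $x$ belongs to $X_m$ for at least one grid. So it suffices to fix $\D$ and prove that
\begin{equation}\label{eq:goal}
\Big\|\sup_m\chi_{X_m}(b_m*f)\Big\|\leq C\|f\|\qquad\hbox{for }f\geq0.
\end{equation}
We denote by $E_m$, $E_m^\sigma$ and $E_m^w$ the operators that average over the cubes of $\D_m$ with respect to $dx$, $\sigma\,dx$ and $w\,dx$.

\step{2} For every $j\in\Z$ and $Q\in\D_j$,
\begin{equation}\label{eq:key}
\sigma(Q)\leq C\int_{3Q}(E_{j+2}w)^{1-p'}\,dx.
\end{equation}

The function $v=b_j*(\sigma\chi_Q)$ vanishes a.e.~outside $3Q$, and $\int v\geq c\sigma(Q)$. The cubes of $\D_{j+2}$ have diameter at most $r_{j+1}/2$. So \eqref{eq:harnack} gives $E_{j+2}v\leq C\tilde b_j*(\sigma\chi_Q)$, and
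$$\int(E_{j+2}v)^pE_{j+2}w\,dx=\int(E_{j+2}v)^pw\,dx\leq C\|\sigma\chi_Q\|^p=C\sigma(Q).$$
By H\"older's inequality,
$$c\sigma(Q)\leq\int_{3Q}E_{j+2}v\,dx\leq C\sigma(Q)^{1/p}\Big(\int_{3Q}(E_{j+2}w)^{1-p'}dx\Big)^{1/p'},$$
which is \eqref{eq:key}.

\step{3} Two increasing sequences.

\smallskip

Let $f\geq0$ be in $L^p(w)$, and define
$$U_m=\sup_{j\leq m}E_j^\sigma(f/\sigma),\qquad U=\sup_mU_m,$$
$$V_m=\sup_{j\leq m}\big(E_j^w(U^{p-1}/w)\big)^{p'-1},\qquad V=\sup_mV_m.$$
The functions $U_m$ and $V_m$ are constant on the cubes of $\D_m$ and increase with $m$. Doob's inequality, used in $L^p(\sigma)$ and in $L^{p'}(w)$, gives
\begin{equation}\label{eq:doob}
\int V^pw\,dx\leq C\int(U^{p-1}/w)^{p'}w\,dx=C\int U^p\sigma\,dx\leq C\|f\|^p.
\end{equation}
Put $\rho_m=(E_{m+4}w)^{1-p'}$. Since $U_{m-2}$ is constant on the cubes of $\D_{m+4}$,
\begin{equation}\label{eq:lerner}
U_{m-2}\,\rho_m=\big(E^w_{m+4}(U_{m-2}^{p-1}/w)\big)^{p'-1}\leq V_{m+4}.
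\end{equation}
The increments $d_m=U_{m+2}-U_{m-2}$ and $e_m=V_{m+4}-V_{m-2}$ are nonnegative, and they telescope:
\begin{equation}\label{eq:telescope}
\sum_md_m^p\leq(4U)^p,\qquad\sum_me_m^p\leq(6V)^p.
\end{equation}

\step{4} Proof of \eqref{eq:goal}.

\smallskip

Fix $x\in X_m$. For $Q\in\D_{m+2}$, let $\beta_Q=\sup_{y\in Q}b_m(x-y)$. As $\operatorname{diam}(3Q)\leq r_{m+1}/2$, \eqref{eq:harnack} gives $\beta_Q\leq C\tilde b_m(x-y)$ for all $y\in3Q$. Both $U_{m-2}$ and $V_{m-2}$ are constant on $\overline{B(x,r_{m-1})}$. This ball contains the support of $\tilde b_m(x-\cdot)$ and every $Q$ with $\beta_Q\neq0$. We use $\int_Qf\leq\int_QU_{m+2}\sigma$, then \eqref{eq:key} with $j=m+2$ and the bounded overlap of the cubes $3Q$, and then \eqref{eq:lerner}:
\begin{align*}
b_m*f(x)&\leq U_{m-2}(x)\sum_Q\beta_Q\,\sigma(Q)+\sum_Q\beta_Q\int_Qd_m\sigma\,dy\\
&\leq C\,\tilde b_m*(U_{m-2}\,\rho_m)(x)+C\,\tilde b_m*(d_m\sigma)(x)\\
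&\leq C\,\tilde b_m*V_{m+4}(x)+C\,\tilde b_m*(d_m\sigma)(x)\\
&\leq CV(x)+C\,\tilde b_m*(e_m+d_m\sigma)(x).
\end{align*}
In the last term we bound the supremum over $m$ by the $\ell^p$ sum. The $\tilde b_m$ act boundedly, uniformly in $m$, and $\sigma^pw=\sigma$. Hence
$$\Big\|\sup_m\chi_{X_m}(b_m*f)\Big\|^p\leq C\|V\|^p+C\sum_m\int\big(e_m^pw+d_m^p\sigma\big)\,dx\leq C\|f\|^p,$$
by \eqref{eq:telescope} and \eqref{eq:doob}.\qed

\subsection{Factorization}

If $(4)$ holds, H\"older's inequality gives, for $f\geq0$,
$$(k_\vep*f)^p\leq(k_\vep*w_1)^{p-1}\,k_\vep*(f^pw_1^{1-p})\leq Cw_1^{p-1}\,k_\vep*(f^pw_1^{1-p}).$$
Integrating against $w$ and using $\check k_\vep*w_0\leq Cw_0$, we get $(2)$.

For the converse we follow Coifman, Jones and Rubio de Francia \cite{CJR}. If $(2)$ holds, then by duality and the previous subsection, $\Ml$ is bounded on $L^p(w)$ and $\check M_{\log}$ is bounded on $L^{p'}(\sigma)$. So the sublinear operator
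$$T\phi=\big(w^{1/p}\Ml(|\phi|^{p'}w^{-1/p})\big)^{1/p'}+\big(w^{-1/p}\check M_{\log}(|\phi|^pw^{1/p})\big)^{1/p}$$
is bounded on $L^{pp'}(\R^n)$, say with norm $K$. Take a positive $\phi_0\in L^{pp'}(\R^n)$ and let $\phi=\sum_{j\geq0}(2K)^{-j}T^j\phi_0$. Then $T\phi\leq2K\phi$. Thus $w_0=\phi^pw^{1/p}$ and $w_1=\phi^{p'}w^{-1/p}$ satisfy $\check M_{\log}w_0\leq Cw_0$ and $\Ml w_1\leq Cw_1$. These inequalities force $w_0$ and $w_1$ to be locally integrable and locally bounded below, and $w=w_0w_1^{1-p}$. This proves Theorem \ref{thm:weights}.\qed

\subsection{Examples}\label{sec:examples}

The monotonicity of $k_\vep$ gives $\Ml f\leq CM^-f$ in case (D) and $\Ml f\leq CMf$ in case (L), and likewise after reflection. So $\A_p$ contains $A_p^-(\R)$ or $A_p(\R^n)$, respectively, for $1\leq p<\infty$.

Next, suppose that $w(x)=v(|x|)$, that $v(r')\leq Cv(r)$ whenever $r'\geq r/2$, and that
$$w(B_r)\leq Cr^n(1+|\log r|)\,v(r)\qquad\hbox{for all }r>0.$$
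Then $w\in\A_1\cap\check\A_1$. Indeed, in $\int k_\vep(\pm(x-y))w(y)\,dy$, the region $|y|\geq|x|/2$ contributes at most $Cw(x)$. So does the region $|y|<|x|/2$, because there the kernel is at most $C|x|^{-n}(1+|\log|x||)^{-1}$. By Theorem \ref{thm:weights}, both $w$ and $w^{1-p}$ belong to $\A_p$.

The criterion applies to $(1+|x|)^\gamma$ for $-n\leq\gamma\leq0$. Hence $(1+|x|)^\gamma\in\A_p$ for $-n\leq\gamma\leq n(p-1)$. This range is exact. If $\gamma>n(p-1)$, then $k_\vep*\chi_{B_1}\notin L^p(w)$ for small $\vep$. If $\gamma<-n$, then $u=1$ belongs to $L^p(w)$ and violates the second limit in \eqref{eq:limits}. For $\gamma=-n$, and for $\gamma=n(p-1)>0$, the Muckenhoupt and Sawyer conditions fail on large balls and intervals about the origin.

The criterion also applies to
$$w(x)=|x|^{-n}\log^{-2}(e/|x|)\quad\hbox{if }|x|\leq1,\qquad w(x)=1\quad\hbox{if }|x|>1.$$
This weight is in every $\A_p$, although $w^{1+\delta}\notin L^1_{\mathrm{loc}}$ for all $\delta>0$. It is in no $A_p(\R^n)$ or $A_p^-(\R)$, since $r^{-n}w(B_r)^{1/p}\sigma(B_r)^{1/p'}$ is comparable to $\log^{1/p}(e/r)$ for $r<1$ and $w$ is even.

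\section{Proof of Theorem \ref{thm:main}}\label{sec:proofmain}

In this section $w\in\A_p$, so the $k_\vep$ act boundedly, uniformly in $\vep$. By Lemma \ref{lem:kernels}, so do $g_s$ and $h_s$, uniformly in $s$.

\subsection{Proof of the distributional limits and of Theorem \ref{thm:main}$(a)$}

We first control the tail $h_s*u$. The remaining steps then follow from \eqref{eq:rep}.

\step{1} If $u\in L^p(w)$, then $\LL^su$ is defined, and $h_s*u\to0$ locally uniformly as $s\to0^+$ and as $s\to1^-$.

\smallskip

Let $\vep=\min\{\kappa s,1/2\}$. By Lemma \ref{lem:kernels} and \eqref{eq:kprops}, $h_s(y)\leq C(1-s)k_\vep(y+z)$ for all $z\in\Sigma\cap B_1$. Hence $h_s*|u|(x)\leq C(1-s)\,k_\vep*|u|(x+z)$. Taking the weighted $L^p$ norm in $z$,
$$h_s*|u|(x)\leq C(1-s)\,w\big(x+(\Sigma\cap B_1)\big)^{-1/p}\|u\|.$$
The right-hand side is locally bounded in $x$. This settles everything except the limit as $s\to0^+$. That limit holds for $u\in C_c$, since $h_s\leq Cs$, and extends to $L^p(w)$ by density and the last estimate.

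\step{2} The limits \eqref{eq:limits} hold in the sense of distributions.

\smallskip

By Lemma \ref{lem:kernels}, as $s\to1^-$ we have $\int g_s\to1$, and $g_s\to0$ uniformly outside each ball $B_\delta$. As $s\to0^+$ we have $\int g_s\to0$. So, for $\psi\in C_c$, the functions $g_s*\psi$ tend to $\psi$ and to $0$, respectively, uniformly and with supports in a fixed ball. The same is true for $\check g_s$. Now test \eqref{eq:rep} against $\varphi\in C_c^\infty$, take $\psi=\check\LL\varphi$, and use Step 1 and Lemma \ref{lem:kernels}$(3)$.

\step{3} For $u\in W^p(w)$, the formula \eqref{eq:pv} and the estimates \eqref{eq:uniform} and \eqref{eq:maximal} hold.

\smallskip

The estimate \eqref{eq:uniform} is immediate from \eqref{eq:rep}. Formula \eqref{eq:pv} holds a.e.~by Lemma \ref{lem:rep}, and in norm because $|g_{s,\delta}*\LL u|\leq g_s*|\LL u|\in L^p(w)$. Lemma \ref{lem:kernels} also gives
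$$\sup_{0<s<1}|\LL^su|\leq C\big(\Ml(\LL u)+\Ml u+|u|\big),$$
so \eqref{eq:maximal} follows from Theorem \ref{thm:weights}.

\step{4} For $u\in W^p(w)$, the limits hold a.e.

\smallskip

Let $f=\LL u$, and let $x$ be a Lebesgue point of $f$ with $u(x)$ finite. By monotonicity, $g_s\chi_{B_\delta}$ is a superposition of the functions $J_r$, $r\leq\delta$. Thus
$$\int_{B_\delta}g_s(y)|f(x-y)-f(x)|\,dy\leq C\sup_{r\leq\delta}\frac1{r^n}\int_{B_r}|f(x-y)-f(x)|\,dy.$$
In particular, $g_s*|f|(x)<\infty$ for all $s$. Together with Step 2, the inequality shows that $g_s*f(x)\to f(x)$ as $s\to1^-$. As $s\to0^+$, we have $|g_s*f(x)|\leq Cs\,g_{3/4}*|f|(x)\to0$. Step 1 and \eqref{eq:rep} give both limits at $x$.

\step{5} For $u\in W^p(w)$, the limits hold in norm.

\smallskip

By Step 2, $g_s*f\to f$ in $L^p(w)$ as $s\to1^-$ for $f\in C_c$. By density and uniform boundedness, the same holds for $f=\LL u$. Also $\|a_su-h_s*u\|\leq C(1-s)\|u\|$. This proves the first limit. If $p>1$, the second one follows from Step 4, \eqref{eq:maximal} and dominated convergence.\qed

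\subsection{Proof of Theorem \ref{thm:main}$(b)$}

Here $p=1$ and $s\to0^+$. By \eqref{eq:rep} and Lemma \ref{lem:kernels}, $\|\LL^su-u+h_s*u\|\to0$. So we must decide when $\|h_s*u\|\to0$.

Let $f$ be bounded and supported in $B_R$, $R\geq1$. The function $|h_s*f-h_s\int f|$ is at most $C_fs$ everywhere. By the mean value theorem, it is at most $C_fs\,k_{1/2}$ outside $B_{2R}$. Moreover, $\int_{|x|\geq1}k_{1/2}w<\infty$, because $\check k_{1/2}*w$ is finite a.e. Hence
\begin{equation}\label{eq:defect}
\Big\|h_s*f-h_s\int f\,dx\Big\|\to0.
\end{equation}
Take $f=\chi_E$, with $E$ bounded and $|E|>0$. Since $\|h_s*f\|\leq Cw(E)$, we get $\limsup\|h_s\|\leq Cw(E)/|E|$. On the other hand, $\|h_s\|\geq a_s\essinf w$. Therefore
$$\essinf w\leq\liminf_{s\to0^+}\|h_s\|\leq\limsup_{s\to0^+}\|h_s\|\leq C\essinf w.$$
If $\essinf w=0$, then $\|h_s*f\|\to0$ on a dense subset of $L^1(w)$, and so on all of it. If $\essinf w>0$, then $f\mapsto\int f\,dx$ is continuous on $L^1(w)$, and \eqref{eq:defect} extends to $f=u$ by density. In this case
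$$\|\LL^su-u\|=\|h_s\|\,\Big|\int u\,dx\Big|+o(1),$$
which tends to $0$ exactly when $\int u\,dx=0$.\qed

\subsection{Proof of Theorem \ref{thm:main}$(c)$}

Convergence in $L^p(w)$ implies convergence in the sense of distributions, so the first claim follows from \eqref{eq:limits}. Let $K$ be the lower limit in \eqref{eq:liminf}, and suppose that $K<\infty$.

If $p>1$, then \eqref{eq:limits} gives $|\langle\LL u,\varphi\rangle|\leq K\|\varphi\|_{L^{p'}(\sigma)}$ for all $\varphi\in C_c^\infty$. By duality, $\LL u\in L^p(w)$.

If $p=1$, then $|\langle\LL u,\varphi\rangle|\leq CK$ whenever $\varphi\in C_c^\infty$ and $|\varphi|\leq w^*$. The function $w^*$ is positive and, by Fatou's lemma, lower semicontinuous. It follows that $\LL u$ is a Radon measure with $\int w^*\,d|\LL u|\leq CK$. Conversely, for such a measure,
$$\|g_s*\LL u\|\leq\int(\check g_s*w)\,d|\LL u|\leq C\int w^*\,d|\LL u|,$$
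and \eqref{eq:liminf} follows from \eqref{eq:rep}.\qed

\section{Proof of Theorem \ref{thm:necessity}}\label{sec:proofnec}

If $w\in\A_p$ and $p>1$, then $\sigma\in\check\A_{p'}$. So $(a)$ implies $(b)$, by Theorem \ref{thm:main} and its reflection. Since $J_2\leq Ck_{1/2}$, Theorem \ref{thm:main} and Lemma \ref{lem:onescale} show that $(a)$ implies $(c)$ for all $p\geq1$.

\subsection{Consequences of admissibility}

Assume only that $(\LL,p,w)$ is admissible, $1\leq p<\infty$.

\step{1} For all $u\in W^p(w)$ and all $s$ of the form $2^{-j}$ or $1-2^{-j}$, $j\geq2$,
\begin{equation}\label{eq:ubp}
\|\LL^su\|\leq C\|u\|_{W^p(w)}.
\end{equation}

The space $W^p(w)$ is complete, because $L^p(w)$ embeds continuously in $L^1_{\mathrm{loc}}$. For $\varphi\in C_c^\infty$, the map $u\mapsto u\,\check\LL^s\varphi$ from $W^p(w)$ to $L^1(\R^n)$ is closed, hence bounded. Thus $\LL^s:W^p(w)\to L^p(w)$ is closed, hence bounded. The uniform boundedness principle gives \eqref{eq:ubp}.

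\step{2} If $f\geq0$ is bounded and supported in a ball $B(x_0,1)$, and $s=1-2^{-j}$, $j\geq2$, then
\begin{equation}\label{eq:local}
\|g_s*f\|\leq C\big(\|f\|+\|J_3*f\|\big).
\end{equation}

Let $\Phi=n\int_0^1G_r\,r^{n-1}dr$ and $\bar J=J_1/\int J_1$. Then $\LL\Phi=\delta_0-\bar J$ and $0\leq\Phi\leq C|y|^{1-n}J_1$. The function $u=\Phi*f\geq0$ belongs to $W^p(w)$, with $\LL u=f-\bar J*f$. By \eqref{eq:rep},
$$g_s*f\leq\LL^su+g_s*\bar J*f+h_s*\Phi*f.$$
We have $g_s*\bar J\leq CJ_2$ and $h_s*\Phi\leq C\chi_\Sigma$, while $g_s*f$ vanishes outside $B(x_0,2)$. So $g_s*f\leq|\LL^su|+CJ_3*f$, and \eqref{eq:ubp} gives
\begin{equation}\label{eq:absorb}
\|g_s*f\|\leq C\big(\|f\|+\|J_3*f\|+\|\Phi*f\|\big).
\end{equation}
By Lemma \ref{lem:kernels}$(1)$, $\Phi\leq\eta g_{3/4}+C_\eta J_1$ for every $\eta>0$. Also $\|g_{3/4}*f\|<\infty$, since $g_{3/4}*f$ is bounded with compact support. Use \eqref{eq:absorb} with $s=3/4$ and a small $\eta$ to absorb the last term. We obtain $\|\Phi*f\|\leq C(\|f\|+\|J_3*f\|)$, and \eqref{eq:local} follows from \eqref{eq:absorb}.

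\subsection{Proof that $(c)$ implies $(a)$}

By Lemma \ref{lem:onescale}, every $J_R$ acts boundedly. By Section \ref{sec:weights} and \eqref{eq:kprops}, it suffices to show that the $k_\vep$ act boundedly, uniformly for $\vep=\kappa2^{-j}$, $j\geq2$. Let $f\geq0$ be bounded with compact support.

For the small scales, take $s=1-2^{-j}$. Cut $f$ along a lattice of cubes of diameter $1$ and apply \eqref{eq:local} to each piece. The supports of the convolutions have bounded overlap, so $\|g_s*f\|\leq C\|f\|$. By Lemma \ref{lem:kernels}, $k_\vep\chi_{B_2}\leq Cg_s+CJ_2$.

For the large scales, take $s=2^{-j}$ and fix $0\leq\phi\in C_c^\infty(\Sigma\cap B_1)$ with $\int\phi=1$. The kernels $\phi$, $|\LL\phi|$ and $|g_s*\LL\phi|$ are at most $CJ_2$. Applying \eqref{eq:rep} and \eqref{eq:ubp} to $u=\phi*f$, we find $\|h_s*\phi*f\|\leq C\|f\|$. By Lemma \ref{lem:kernels}, $k_\vep\leq Ch_s*\phi$ outside $B_2$.

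Hence $\|k_\vep*f\|\leq C\|f\|$, and monotone convergence extends this to all $f\in L^p(w)$.\qed

\subsection{Proof that $(b)$ implies $(c)$}

Now $1<p<\infty$, and \eqref{eq:ubp} holds for both triples. By Lemma \ref{lem:onescale}, it is enough to prove \eqref{eq:onescale} at some scale.

\step{1} Case (L).

\smallskip

Let $0<\delta\leq1$. Apply \eqref{eq:ubp}, with $s=3/4$, to the translates $\psi$ of a fixed nonnegative bump, supported in $B(x,\delta/2)$. On $B(x,5)\setminus B(x,\delta)$ we have $|\LL^s\psi|\geq c_\delta$. Thus, for all $x$,
\begin{equation}\label{eq:doubling}
w(B(x,5))\leq C_\delta w(B(x,\delta)),\qquad\sigma(B(x,5))\leq C_\delta\sigma(B(x,\delta)).
\end{equation}
Next fix $s=1-2^{-j}$, $j\geq2$, so that $\vep=2(1-s)$ satisfies $\vep-n+n/p<0$. Let $B^0=B(x_0,1)$ and $\delta<1/8$. Covering $B^0$ by $C\delta^{-n}$ balls, we find $B=B(x,\delta)$, $x\in B^0$, with $w(B)\geq c\delta^nw(B^0)$.

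If $f\geq0$ is bounded and supported in $B$, then $g_s*f\geq c\delta^{\vep-n}\int f$ on $B$. Also $\|J_3*f\|\leq Cw(B^0)^{1/p}\int f$, by \eqref{eq:doubling} with radius $1$. So \eqref{eq:local} yields
$$\delta^{\vep-n+n/p}\,w(B^0)^{1/p}\int f\,dx\leq C\|f\|+Cw(B^0)^{1/p}\int f\,dx,$$
with $C$ independent of $\delta$ and $x_0$. Fix $\delta$ so small that the last term can be absorbed. Taking $f=\min\{\sigma,M\}\chi_B$ and letting $M\to\infty$, we get $w(B^0)^{1/p}\sigma(B)^{1/p'}\leq C$. Finally, $\sigma(B^0)\leq C\sigma(B)$ by \eqref{eq:doubling}.

\step{2} Case (D).

\smallskip

Take $s=3/4$. Let $I_1,I_2,I_3$ be consecutive intervals of length $\delta\leq1$, from left to right. A rescaled nonnegative bump $\psi$ supported in $I_2$ satisfies $\|\psi\|_{W^p(w)}\leq C\delta^{-1}w(I_2)^{1/p}$, and $|\LL^s\psi|\geq c\delta^{-3/4}$ on $I_3$. We apply \eqref{eq:ubp} to $\psi$, and use the reflected argument twice for the dual triple. This gives
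$$w(I_3)\leq C\delta^{-p/4}w(I_2),\qquad\sigma(I_1)\leq C_\delta\,\sigma(I_3).$$
Now let
$$u(t)=\int_{-\infty}^t\Big(\frac{\sigma\chi_{I_1}}{\sigma(I_1)}-\frac{\sigma\chi_{I_3}}{\sigma(I_3)}\Big)\,d\tau,\qquad X=\int_{I_1\cup I_2}u^pw\,dt.$$
Then $0\leq u\leq1$, $u=1$ on $I_2$, and $u$ vanishes outside the three intervals. Hence $w(I_2)\leq X<\infty$, and
$$\|u\|^p\leq X+w(I_3)\leq C\delta^{-p/4}X,\qquad\|u'\|^p=\sigma(I_1)^{1-p}+\sigma(I_3)^{1-p}\leq C_\delta\,\sigma(I_1)^{1-p}.$$
For $t\in I_1\cup I_2$ the integrand in \eqref{eq:pv} is nonnegative, and $u(t-y)=0$ if $y>2\delta$. Thus $\LL^su\geq c\delta^{-3/4}u$ a.e.~on $I_1\cup I_2$. By \eqref{eq:ubp},
$$\delta^{-3p/4}X\leq C\delta^{-p/4}X+C_\delta\,\sigma(I_1)^{1-p}.$$
For a fixed small $\delta$ we conclude that $w(I_2)\leq X\leq C\sigma(I_1)^{1-p}$. This is \eqref{eq:onescale}, and the proof of Theorem \ref{thm:necessity} is complete.\qed

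\begin{rem}\label{rem:wells}
The second requirement in $(b)$ or $(c)$ cannot be deleted. In case (D), let $1<p<\infty$ and
$$w=d^p,\qquad d(t)=\min\Big\{1,\ \inf_{j\geq1}\big(|t-4j|+1/j\big)\Big\}.$$
Then $\sigma((4j-1,4j))\to\infty$ while $w((4j,4j+1))\geq c$, so \eqref{eq:onescale} fails and $w\notin\A_p$.

Let $u\in W^p(w)$. Hardy's inequality $\int_0^1|f|^p\leq C\int_0^1t^p(|f|^p+|f'|^p)\,dt$, used on both sides of each point $4j$, gives $\|u\|_{L^p(\R)}\leq C\|u\|_{W^p(w)}$. Since $d$ is Lipschitz, $v=du$ belongs to $W^{1,p}(\R)$. By \eqref{eq:pv},
$$|d(t)\LL^su(t)-\LL^sv(t)|\leq c_s\int_0^\infty\frac{\min\{y,1\}}{y^{1+s}}|u(t-y)|\,dy.$$
The kernel on the right has integral bounded uniformly in $s$. By \eqref{eq:uniform} for the constant weight, applied to $v$, the triple $(\LL,p,w)$ is admissible.
\end{rem}

\end{document}
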